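\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\tilde}

\title[Isomonodromic Hamiltonians from the residue theorem]
{Isomonodromic Hamiltonians of rational connections on
$\mathfrak{gl}_2(\mathbb C)$ from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

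\begin{document}

\begin{abstract}
Marchal, Orantin and Alameddine found explicit Hamiltonians for the
isomonodromic deformations of generic rank two rational connections with
poles of any order, using apparent singularities as Darboux coordinates.
We give a short, self-contained proof of their theorem. Hamilton's
equations turn out to say that the residues of one rational one-form add
up to zero. The argument treats all poles and all deformation directions
at once. We also deduce the reduction to $g$ non-trivial times and the
form of the reduced Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}

The sixth Painlev\'e equation governs the motion of an apparent
singularity of a second order Fuchsian equation whose monodromy is held
fixed. This discovery of R.~Fuchs \cite{Fuchs} was extended to any number
of poles by R.~Garnier \cite{Garnier}. K.~Okamoto \cite{Okamoto} wrote the
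resulting equations as a Hamiltonian system, in which the positions are the
apparent singularities and the Hamiltonians are accessory parameters.
For irregular poles, the deformation equations are due to M.~Jimbo,
T.~Miwa and K.~Ueno \cite{JMU}, and their symplectic nature has been
explained in several ways \cite{Boalch,Krichever,BHH}. Formulas in the
style of Okamoto were first obtained for particular pole orders, for
instance in \cite{Kimura}.

\medskip

O.~Marchal, N.~Orantin and M.~Alameddine \cite{MOA} obtained such formulas
for all pole orders and all deformation directions. To prove their central
result \cite[Theorem 5.1]{MOA}, they extract the evolution of the Darboux
coordinates from two second order compatibility equations, and then compare
it with the gradient of a candidate Hamiltonian. The comparison requires
differentiating a confluent Cauchy--Vandermonde system and rearranging
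double sums. Extra terms must be tracked when the pole at infinity has
order one or two.

\medskip

Here we replace this computation by the residue theorem. Write the scalar
form of the Lax pair as
\[
\hbar^2\psi''=h\,\hbar\psi'+f\psi,\qquad \cL\psi=v\psi+u\,\hbar\psi',
\]
let $\delta$ be a variation of the Darboux coordinates at fixed times, and
consider the one-form
\begin{equation}\label{form}
(u\,\delta f-v\,\delta h)\,d\lambda .
\end{equation}
Its residue at an apparent singularity $q_j$ is
$\cL[q_j]\,\delta p_j-\cL[p_j]\,\delta q_j$. Its residue at a pole of the
connection involves only those Laurent coefficients of $u$ and $v$ that are
fixed by the times, so it is the variation of a function. Adding up the
residues gives Hamilton's equations and produces the Hamiltonian. No linear
system is solved or differentiated, and $u$ and $v$ are never varied.

\medskip

Residues have long been used to compute symplectic forms in this subject,
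notably by K.~Iwasaki \cite{Iwasaki}, I.~Krichever \cite{Krichever}, and
B.~Dubrovin and M.~Mazzocco \cite{DM}. For the companion Lax pair $(L,A)$,
the form \eqref{form} equals $\Tr\big((A-\Tr A)\,\delta L\big)d\lambda$,
which is a variant of Krichever's integrand. Apart from \cite{MOA}, the
closest work is that of A.~Komyo \cite{Komyo}. He obtains a Hamiltonian
description for all pole orders, in another normalization and including
ramified poles. He constructs the horizontal lifts for each kind of time,
and evaluates Krichever's two-form on the extended moduli space using local
solutions at the poles and at the apparent singularities. Our proof needs
neither that two-form nor any solution near the apparent singularities, and
it leads directly to the formulas of \cite{MOA}. Related ideas appear in the
work of T.~Moy \cite{Moy}, who describes isomonodromic flows of scalar
equations as the kernel of a closed two-form, and of S.~Cao \cite{Cao}, who
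expresses Hamiltonians as residues against local vector fields.

Two tools are borrowed, with their proofs included. The frame of
Lemma~\ref{frame} is the classical elementary transformation at an apparent
singularity \cite{DL,Komyo}. The use of Riccati solutions at the poles
follows \cite[Appendices C and E]{MOA}.

\medskip

The article contains the following results.
\begin{itemize}
\item Propositions \ref{Lax} and \ref{aux} characterize the scalar Lax pair
by local conditions, which read the same way at every pole.
\item Theorem \ref{main} is \cite[Theorem 5.1]{MOA}, with the same
hypotheses, evolution equations and Hamiltonians. Its proof quotes only the
formal diagonalization of a connection at a generic pole.
\item Theorems \ref{reduction} and \ref{reduced} recover the symplectic
reduction and the reduced Hamiltonians
\cite[Theorems 6.3 and 7.1]{MOA} as consequences.
\end{itemize}
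The proofs of the two propositions are in Appendices \ref{appA} and
\ref{appB}. No result of \cite{MOA} is assumed.

\section{Connections, gauges and Darboux coordinates}

\subsection{Connections and irregular times}

Fix $\hbar\ne0$. Let $X_1,\dots,X_n\in\C$ be distinct and put
$X_\infty=\infty$. The index $s$ runs over $\{1,\dots,n,\infty\}$ unless a
range is shown. Fix orders $r_s\ge1$ with $g:=\sum_s r_s-3\ge1$. A prime
denotes $\partial_\lambda$. Set
\[
z_s=\lambda-X_s\quad(s\ne\infty),\qquad z_\infty=\lambda^{-1},
\qquad \eps_s=z_s' .
\]
At $X_s$, the symbol $O(\varphi)$ denotes an element of
$\varphi\,\C[[z_s]]$. A series has \emph{exact order} $\varphi$ if it is
$\varphi$ times a unit. We write $\Res\varphi$ for the residue of
$\varphi\,d\lambda$. Thus the derivative of $O(1)$ is $O(\eps_s)$, and
$O(\eps_s)$ has no residue.

\begin{definition}\label{conn}
A \emph{normalized connection} is a system
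$\hbar\td\Psi'=\td L\td\Psi$, where $\td L(\lambda)$ is a rational
$2\times2$ matrix that is $O(\eps_sz_s^{-r_s})$ at each $X_s$, has no other
pole, and satisfies the following conditions.
\begin{enumerate}
\item[(i)] Each leading coefficient has distinct eigenvalues. If $r_s=1$,
their difference is not in $\hbar\mathbb Z$.
\item[(ii)] The leading coefficient at infinity is diagonal.
\item[(iii)] The entry $b:=\td L_{12}$ equals
$\prod_{j=1}^g(\lambda-q_j)\big/\prod_{s=1}^n(\lambda-X_s)^{r_s}$, where the
$q_j$ are distinct from each other and from the $X_s$.
\end{enumerate}
With $a:=\td L_{11}$, the \emph{Darboux coordinates} are $q_j$ and
$p_j:=a(q_j)$.
\end{definition}

This is the generic chart of \cite{MOA}. By formal diagonalization
\cite{Wasow,JMU}, condition (i) provides $R_s\in GL_2(\C[[z_s]])$ and
$\Theta_s=\diag(\theta_{s,1},\theta_{s,2})$ with
\begin{equation}\label{formal}
\td LR_s=\hbar R_s'+R_s\Theta_s',\qquad
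\theta_{s,i}=-\sum_{k=1}^{r_s-1}\frac{t^{(i)}_{s,k}}{k}z_s^{-k}
+t^{(i)}_{s,0}\log z_s .
\end{equation}
In a holomorphic family, the coefficients of $R_s$ can locally be chosen
holomorphic in the parameter. We order the exponents so that $R_\infty$ has
diagonal constant term. The formal monodromies $t^{(i)}_{s,0}$ are held
fixed. The \emph{times} $\mathbf t$ are $X_1,\dots,X_n$ and the
$t^{(i)}_{s,k}$ with $k\ge1$. Condition (i) says that
\begin{equation}\label{nondeg}
\theta_{s,1}'-\theta_{s,2}'+\hbar m\,\eps_s/z_s
\quad\text{has exact order }\eps_sz_s^{-r_s}
\quad\text{for every }m\in\mathbb Z .
\end{equation}
Put $\vartheta_{s,i}=\theta_{s,i}$, with the one exception
$\vartheta_{\infty,2}=\theta_{\infty,2}+\hbar\log z_\infty$, and let
\[
\Delta_s=\vartheta_{s,1}'-\vartheta_{s,2}' .
\]
Then $\Delta_s$ has exact order $\eps_sz_s^{-r_s}$ and
$\vartheta_{s,i}'=O(\Delta_s)$. Taking traces in \eqref{formal} shows that
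$\Tr\td L$ is
\[
P_1:=\sum_{s=1}^n(\theta_{s,1}'+\theta_{s,2}')
-\sum_{k=1}^{r_\infty-1}\big(t^{(1)}_{\infty,k}+t^{(2)}_{\infty,k}\big)
\lambda^{k-1}.
\]

\subsection{The oper gauge and a regular frame}

Eliminating the second component of a solution shows that its first
component $\psi$ satisfies
\begin{equation}\label{scalar}
\hbar^2\psi''=L_{22}\,\hbar\psi'+L_{21}\psi,\qquad
L_{22}=P_1+\hbar\frac{b'}b,\qquad
L_{21}=-\det\td L+\hbar a'-\hbar a\frac{b'}b .
\end{equation}

\begin{lemma}\label{frame}
Let $x=\lambda-q_j$. The gauge
$G_j=\left(\begin{smallmatrix}1&0\\(a-p_j)/x&\;b/x\end{smallmatrix}\right)$
is holomorphic and invertible near $q_j$, and it transforms $\td L$ into
\[
L_j=\begin{pmatrix}p_j&x\\
(L_{21}+p_jL_{22}-p_j^2)/x&\ L_{22}-p_j-\hbar/x\end{pmatrix}.
\]
In particular, $L_j$ is holomorphic at $q_j$.
\end{lemma}

\begin{proof}
We have $a(q_j)=p_j$, and $q_j$ is a simple zero of $b$. The new unknowns
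are $\psi$ and $(\hbar\psi'-p_j\psi)/x$. Differentiate them using
\eqref{scalar}.
\end{proof}

\subsection{The Lax matrix in Darboux coordinates}

We now regard $(\mathbf t,\mathbf q,\mathbf p)$ as independent variables,
subject to the inequalities in Definition \ref{conn}, and set
\begin{equation}\label{h}
h=P_1+\sum_{j=1}^g\frac{\hbar}{\lambda-q_j}
-\sum_{s=1}^n\frac{\hbar r_s}{\lambda-X_s}.
\end{equation}
Let $\Pi$ be the sum of the following terms of the products
$\vartheta_{s,1}'\vartheta_{s,2}'$: at each finite pole, the terms
$z_s^{-k}$ with $k>r_s$; at infinity, the terms $\lambda^k$ with
$k\ge\max(0,r_\infty-3)$. It depends only on the times.

\begin{proposition}\label{Lax}
There is a unique rational function $f$, with poles among the $X_s$ and the
$q_j$, such that
\begin{enumerate}
\item[(F1)] $f=-\vartheta_{s,1}'\vartheta_{s,2}'+O(\eps_s\Delta_s)$ at each
$X_s$;
\item[(F2)] $K_j:=f+p_jh-p_j^2$ is holomorphic at $q_j$ and $K_j(q_j)=0$,
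for each $j$.
\end{enumerate}
It has the form
\begin{equation}\label{f}
f=-\Pi+\cH-\sum_{j=1}^g\frac{\hbar p_j}{\lambda-q_j},\qquad
\cH=\sum_{k=0}^{r_\infty-4}H_{\infty,k}\lambda^k
+\sum_{s=1}^n\sum_{k=1}^{r_s}H_{s,k}z_s^{-k},
\end{equation}
with coefficients rational in $(\mathbf t,\mathbf q,\mathbf p)$. For a
normalized connection, $L_{22}=h$ and $L_{21}=f$.
\end{proposition}

\begin{proof}
See Appendix \ref{appA}.
\end{proof}

From \eqref{h} and \eqref{f} we get
\begin{equation}\label{K}
K_j=\cH-\Pi-p_j^2
+p_j\Big(P_1-\sum_{s=1}^n\frac{\hbar r_s}{\lambda-X_s}\Big)
+\hbar\sum_{i\ne j}\frac{p_j-p_i}{\lambda-q_i}.
\end{equation}
The equations $K_j(q_j)=0$, together with (F1) at infinity when
$r_\infty\le2$, are the linear system that defines the accessory
coefficients in \cite[Proposition 5.1]{MOA}. In the notation used there,
$H_{s,k}=H_{X_s,k}$ and
$\Pi=\td P_2+\delta_{r_\infty\ge3}\,\hbar\,
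t^{(1)}_{\infty,r_\infty-1}\lambda^{r_\infty-3}$.

\section{Isomonodromic deformations and auxiliary matrices}

\subsection{Deformations}

Consider a holomorphic family of normalized connections with parameter
$\sigma$ and constant formal monodromies. Let $\cL=\hbar\,\partial_\sigma$,
acting at fixed $\lambda$. The \emph{velocity} $\boldsymbol\alpha$ of the
family is defined by
\[
\cL\big[t^{(i)}_{s,k}\big]=\hbar\,\alpha^{(i)}_{s,k},\qquad
\cL[X_s]=\hbar\,\alpha_s .
\]

\begin{definition}
The family is an \emph{isomonodromic deformation} if there is a rational
matrix $\td A(\lambda)$, with poles only at the $X_s$, such that
\begin{equation}\label{zc}
\cL[\td L]=\hbar\td A'+[\td A,\td L].
\end{equation}
\end{definition}

In the oper gauge, the first row of the auxiliary matrix is
\begin{equation}\label{A}
A_{11}=\td A_{11}-a\td A_{12}/b,\qquad A_{12}=\td A_{12}/b .
\end{equation}

\subsection{Form of the auxiliary matrix}

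Given $(\mathbf t,\boldsymbol\alpha)$, define rational functions $u_s,v_s$
by the two equations
\begin{equation}\label{local}
v_s+u_s\,\vartheta_{s,i}'=\hbar^{-1}\cL[\vartheta_{s,i}],\qquad i=1,2 .
\end{equation}
\emph{These functions do not depend on $(\mathbf q,\mathbf p)$.} Since
$u_s=\cL[\vartheta_{s,1}-\vartheta_{s,2}]/(\hbar\Delta_s)$, we have
$u_s=O(1)$ at a finite pole and $u_\infty=O(\lambda)$ at infinity. Let
\[
C=\sum_s\sum_{k\ge1}c_{s,k}z_s^{-k}
\]
be the sum over $s$ of the polar part of $v_s$ at $X_s$.

\begin{proposition}\label{aux}
For every $(\mathbf t,\mathbf q,\mathbf p,\boldsymbol\alpha)$ there is a
unique pair of functions
\begin{equation}\label{uv}
u=\nu_{\infty,-1}\lambda+\nu_{\infty,0}
+\sum_{j=1}^g\frac{\mu_j}{\lambda-q_j},\qquad
v=C-\sum_{j=1}^g\frac{\mu_jp_j}{\lambda-q_j}
\end{equation}
such that, at each $X_s$,
\begin{equation}\label{jets}
u=u_s+O(1/\Delta_s),\qquad v=v_s+O(1).
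\end{equation}
For an isomonodromic deformation with velocity $\boldsymbol\alpha$, we have
$A_{12}=u$, and $A_{11}-v$ is independent of $\lambda$.
\end{proposition}

\begin{proof}
See Appendix \ref{appB}.
\end{proof}

Let $\nu_{s,k}$ be the coefficient of $z_s^k$ in the expansion of $u$ at
$X_s$. By \eqref{jets}, it is also the coefficient of $z_s^k$ in $u_s$ for
$k\le r_s-1$ at a finite pole, and for $k\le r_\infty-3$ at infinity. The
function
\begin{equation}\label{w}
w_j:=v+p_ju=C+p_j(\nu_{\infty,-1}\lambda+\nu_{\infty,0})
+\sum_{i\ne j}\frac{\mu_i(p_j-p_i)}{\lambda-q_i}
\end{equation}
is holomorphic at $q_j$.

\begin{remark}
The following formulas are not needed below. They show that $\nu$, $c$ and
$\mu$ are the quantities of \cite[Propositions 4.1--4.3]{MOA}. Put
$\tau_{s,k}=t^{(1)}_{s,k}-t^{(2)}_{s,k}$,
$\beta_{s,k}=(\alpha^{(1)}_{s,k}-\alpha^{(2)}_{s,k})/k$ and $N_s=r_s-1$.
Solve \eqref{local} for $u_s\Delta_s$ and $v_s\Delta_s$, and compare
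coefficients. This gives $\nu_{s,0}=-\alpha_s$ for $s\ne\infty$, and the
Toeplitz systems
\begin{gather*}
\sum_{m=k}^{N_s}\tau_{s,m}\nu_{s,m-k+1}=-\beta_{s,k}\quad(s\ne\infty),\qquad
\sum_{m=k}^{N_\infty}\tau_{\infty,m}\nu_{\infty,m-k-1}=\beta_{\infty,k},\\
\sum_{m=k}^{N_s}\tau_{s,N_s+k-m}\,c_{s,m}
=\sum_{m=k}^{N_s}\frac{t^{(2)}_{s,N_s+k-m}\alpha^{(1)}_{s,m}
-t^{(1)}_{s,N_s+k-m}\alpha^{(2)}_{s,m}}{m},
\end{gather*}
for $1\le k\le N_s$, with $c_{s,m}=0$ for $m>N_s$. The linear system for
the $\mu_j$ in \cite{MOA} is the first condition in \eqref{jets}, written
coefficient by coefficient.
\end{remark}

\section{Hamiltonian evolutions}

Define
\begin{align}
\xi_j&=\mu_j\Big(2p_j-P_1(q_j)+\sum_{s=1}^n\frac{\hbar r_s}{q_j-X_s}\Big)
-\hbar\nu_{\infty,0}-\hbar\nu_{\infty,-1}q_j
-\hbar\sum_{i\ne j}\frac{\mu_i+\mu_j}{q_j-q_i},\label{xi}\\
\eta_j&=\mu_j\Big(p_jP_1'(q_j)
+p_j\sum_{s=1}^n\frac{\hbar r_s}{(q_j-X_s)^2}
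-\Pi'(q_j)+\cH'(q_j)\Big)\notag\\
&\qquad+\hbar\nu_{\infty,-1}p_j+\hbar C'(q_j)
+\hbar\sum_{i\ne j}\frac{(\mu_i+\mu_j)(p_i-p_j)}{(q_j-q_i)^2}.\label{eta}
\end{align}
By \eqref{h}, \eqref{K}, \eqref{uv} and \eqref{w}, these are the expanded
forms of
\begin{equation}\label{short}
\xi_j=\Res_{q_j}\,u\,(2p_j-h),\qquad
\eta_j=\hbar w_j'(q_j)+\mu_jK_j'(q_j).
\end{equation}

\begin{theorem}[Hamiltonian evolution]\label{main}
Let
\begin{align}
\Ham^{(\boldsymbol\alpha)}
&=\sum_{k=0}^{r_\infty-4}\nu_{\infty,k+1}H_{\infty,k}
-\sum_{s=1}^n\sum_{k=2}^{r_s}\nu_{s,k-1}H_{s,k}
+\sum_{s=1}^n\alpha_sH_{s,1}-\hbar\sum_{j=1}^gC(q_j)\notag\\
&\quad+\delta_{r_\infty\ge3}\,\nu_{\infty,0}
\Big(\sum_{s=1}^nH_{s,1}-\hbar\sum_{j=1}^gp_j\Big)\notag\\
&\quad+\delta_{r_\infty\ge2}\,\nu_{\infty,-1}
\Big(\sum_{s=1}^n(X_sH_{s,1}+H_{s,2})-\hbar\sum_{j=1}^gq_jp_j\Big),
\label{Ham}
\end{align}
where $H_{s,2}=0$ if $r_s=1$.
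\begin{enumerate}
\item Along every isomonodromic deformation with velocity
$\boldsymbol\alpha$, we have $\cL[q_j]=\xi_j$ and $\cL[p_j]=\eta_j$.
\item Up to a function of $(\mathbf t,\boldsymbol\alpha)$ alone,
\begin{equation}\label{HamRes}
\Ham^{(\boldsymbol\alpha)}=\sum_s\Res_{X_s}\,(v_sh-u_sf).
\end{equation}
\item Identically in $(\mathbf t,\mathbf q,\mathbf p)$,
\[
\xi_j=\frac{\partial\Ham^{(\boldsymbol\alpha)}}{\partial p_j},\qquad
\eta_j=-\frac{\partial\Ham^{(\boldsymbol\alpha)}}{\partial q_j}.
\]
\end{enumerate}
\end{theorem}

Formula \eqref{Ham} is the Hamiltonian of \cite[Theorem 5.1]{MOA}, with its
terms in $\nu_{\infty,0}$ and $\nu_{\infty,-1}$ collected.

\begin{proof}
(1) Apply the gauge $G_j$ of Lemma \ref{frame}, which is jointly holomorphic
in $(\lambda,\sigma)$. It turns $\td A$ into a matrix that is holomorphic at
$q_j$, with first row
\[
(A_{11}+p_jA_{12},\ xA_{12})=(w_j+\text{const},\ xu).
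\]
The lower left entry of $L_j$ is $K_j/x$. In this gauge, the first row of
\eqref{zc} therefore reads
\[
\cL[p_j]=\hbar w_j'+uK_j+O(x),\qquad
-\cL[q_j]=x\big(\hbar u'+u(h-2p_j)\big)+O(x).
\]
Set $x=0$. Since $u'$ has no residue, we obtain \eqref{short}.

\smallskip
(2) Write $\equiv$ for equality up to a function of
$(\mathbf t,\boldsymbol\alpha)$. At a finite pole, $u_s$ is holomorphic, so
\eqref{f} gives
\[
-\Res_{X_s}u_sf\equiv-\sum_{k=1}^{r_s}\nu_{s,k-1}H_{s,k},
\qquad\text{where }\nu_{s,0}=-\alpha_s .
\]
Let $f_m$ be the coefficient of $\lambda^m$ in $f$ at infinity. By (F1),
$f_m\equiv0$ for $m\ge r_\infty-3$. Hence
\[
-\Res_\infty u_\infty f\equiv\sum_{k=-1}^{r_\infty-3}\nu_{\infty,k}f_{k-1}.
\]
By \eqref{f}, $f_m=H_{\infty,m}$ for $0\le m\le r_\infty-4$, while $f_{-1}$
and $f_{-2}$ are $\equiv$ to the two brackets in \eqref{Ham}. Finally, the
residue theorem gives
\[
\sum_s\Res_{X_s}v_sh
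\equiv\sum_{j=1}^g\sum_s\Res_{X_s}\frac{\hbar\,C}{\lambda-q_j}
=-\hbar\sum_{j=1}^gC(q_j).
\]
These contributions add up to \eqref{Ham}.

\smallskip
(3) Let $\delta$ be any of the derivations $\partial_{q_i},\partial_{p_i}$,
acting at fixed $\lambda$ and $\mathbf t$. We compute the residues of the
rational function
\[
\omega=u\,\delta f-v\,\delta h,\qquad\text{where}\quad
\delta h=\sum_{j=1}^g\frac{\hbar\,\delta q_j}{(\lambda-q_j)^2}.
\]
Its poles are among the $q_j$ and the $X_s$.

\emph{At $q_j$.} Substituting $f=K_j-p_jh+p_j^2$ and $v=w_j-p_ju$ gives
\[
\omega=u\,\delta K_j+u(2p_j-h)\,\delta p_j-w_j\,\delta h .
\]
By \eqref{K}, $\delta K_j$ is holomorphic at $q_j$. Since $K_j(q_j)=0$
identically, its value there is $-K_j'(q_j)\,\delta q_j$. Therefore
\[
\Res_{q_j}\omega
=-\mu_jK_j'(q_j)\,\delta q_j+\xi_j\,\delta p_j
-\hbar w_j'(q_j)\,\delta q_j
=\xi_j\,\delta p_j-\eta_j\,\delta q_j .
\]

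\emph{At $X_s$.} We have $\delta h=O(\eps_s)$, and (F1) gives
$\delta f=O(\eps_s\Delta_s)$. By \eqref{jets}, replacing $(u,v)$ with
$(u_s,v_s)$ changes $\omega$ by $O(\eps_s)$, which has no residue. Since
$\delta u_s=\delta v_s=0$, we get
\[
\Res_{X_s}\omega=\delta\Res_{X_s}\,(u_sf-v_sh).
\]

The residues of $\omega$ add up to zero. By \eqref{HamRes}, this says that
\[
\delta\,\Ham^{(\boldsymbol\alpha)}
=\sum_{j=1}^g(\xi_j\,\delta p_j-\eta_j\,\delta q_j).\qedhere
\]
\end{proof}

\section{Reduction of the space of deformations}

We write $\Ham^{(t)}$ for the Hamiltonian of $\hbar\partial_t$, and recall
that $\tau_{s,k}=t^{(1)}_{s,k}-t^{(2)}_{s,k}$.

\subsection{Trivial times and shifted coordinates}

Following \cite{MOA}, the \emph{canonical slice} is defined by
$t^{(2)}_{s,k}=-t^{(1)}_{s,k}$ for all $s$ and all $k\ge0$, together with
two further conditions:
\[
\begin{array}{lll}
r_\infty\ge3:&\tau_{\infty,r_\infty-1}=2,&\tau_{\infty,r_\infty-2}=0;\\
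r_\infty=2:&\tau_{\infty,1}=2,&X_1=0;\\
r_\infty=1,\ n\ge2:&X_1=0,&X_2=1;\\
r_\infty=1,\ n=1:&X_1=0,&\tau_{1,r_1-1}=2.
\end{array}
\]
Among the $X_s$ and the $\tau_{s,k}$ with $k\ge1$, exactly $g$ remain free.
They form the set $\mathcal T$ of \emph{isomonodromic times}.

A normalized connection is brought to the slice by removing its trace and
making an affine change of variable:
\[
\check\lambda=T_2\lambda+T_1,\qquad
\check L(\check\lambda)=T_2^{-1}D\big(\td L(\lambda)
-\tfrac12P_1(\lambda)I_2\big)D^{-1}.
\]
Here the constant diagonal matrix $D$ restores condition (iii). The
exponents of $\check L$ are the singular parts of
$\pm\frac12(\theta_{s,1}-\theta_{s,2})$, expanded in $\check\lambda$. The
two conditions above thus determine $T_2$, up to a root of unity, and then
$T_1$, as functions of the times. We fix a local branch and write
$\pi(\td L)=\check L$. The Darboux coordinates of $\check L$ are
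\begin{equation}\label{shift}
\check q_j=T_2q_j+T_1,\qquad
\check p_j=T_2^{-1}\big(p_j-\tfrac12P_1(q_j)\big).
\end{equation}
The \emph{trivial times} are $T_1$, $T_2$ and the sums
$t^{(1)}_{s,k}+t^{(2)}_{s,k}$ with $k\ge1$. Together with the isomonodromic
times of $\check L$, they determine $\mathbf t$.

To define the fundamental two-form, we quote the integrability theorem of
\cite{JMU} (see also \cite{Boalch}). The manifold of normalized connections
with given formal monodromies has a foliation complementary to the
fixed-time fibres, and the curves in its leaves are the isomonodromic
deformations. Let $\Omega$ be the unique two-form that restricts to
$\hbar\sum_jdq_j\wedge dp_j$ on the fibres and has the tangents to the
leaves in its kernel.

By Theorem \ref{main}, transport along the leaves preserves the form on the
fibres. So $\Omega$ is locally pulled back from one fibre, and it is closed.
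By the same theorem, its difference with
\begin{equation}\label{Omega}
\hbar\sum_{j=1}^gdq_j\wedge dp_j-\sum_{t\in\mathbf t}dt\wedge d\Ham^{(t)}
\end{equation}
vanishes whenever one argument is tangent to a fibre. Being closed, this
difference depends only on the times. By the Poincar\'e lemma, it is removed
by adding functions of the times to the Hamiltonians. Thus $\Omega$ is the
form \eqref{Omega} in the flat normalization of
\cite[Definition 5.1]{MOA}. The same construction on the slice gives a form
$\check\Omega$.

\begin{theorem}[Symplectic reduction]\label{reduction}
Along every isomonodromic deformation, $(\check{\mathbf q},\check{\mathbf p})$
obey the Hamilton equations of the slice in the times $\tau\in\mathcal T$.
These equations contain neither the trivial times nor the sums
$t^{(1)}_{s,0}+t^{(2)}_{s,0}$. Moreover, with flat normalizations,
\[
\Omega=\pi^*\check\Omega
=\hbar\sum_{j=1}^gd\check q_j\wedge d\check p_j
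-\sum_{\tau\in\mathcal T}d\tau\wedge d\Ham^{(\tau)} .
\]
\end{theorem}

\begin{proof}
Equation \eqref{zc} expresses the flatness of
$\hbar\,d-\td L\,d\lambda-\td A\,d\sigma$. Flatness survives taking the
traceless part, the change of variable
$(\lambda,\sigma)\mapsto(\check\lambda,\sigma)$, and the gauge $D(\sigma)$.
None of these operations creates a pole away from the $X_s$. Hence $\pi$
maps isomonodromic deformations to isomonodromic deformations in the slice,
and Theorem \ref{main} gives the first assertion.

It also follows that the tangents to the leaves lie in the kernel of
$\pi^*\check\Omega$. At fixed times, \eqref{shift} gives
$d\check q_j\wedge d\check p_j=dq_j\wedge dp_j$. These two properties
characterize $\Omega$.
\end{proof}

\subsection{Hamiltonians on the canonical slice}

\begin{theorem}[Reduced Hamiltonians]\label{reduced}
On the canonical slice, for $\boldsymbol\alpha$ tangent to it, \eqref{Ham}
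becomes
\begin{equation}\label{Hamred}
\Ham^{(\boldsymbol\alpha)}
=\sum_{k=0}^{r_\infty-4}\nu_{\infty,k+1}H_{\infty,k}
-\sum_{s=1}^n\sum_{k=2}^{r_s}\nu_{s,k-1}H_{s,k}
+\sum_{s=1}^n\alpha_sH_{s,1}.
\end{equation}
We have $\Ham^{(X_s)}=H_{s,1}$ for $X_s\in\mathcal T$. For
$\tau_{s,k}\in\mathcal T$, we have the triangular Toeplitz system
\begin{equation}\label{Toeplitz}
\sum_{m=1}^k\tau_{s,r_s-1-k+m}\;m\,\Ham^{(\tau_{s,m})}=
\begin{cases}H_{s,r_s+1-k},&s\ne\infty,\\
H_{\infty,r_\infty-3-k},&s=\infty.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Adding the two equations \eqref{local} gives $v_s=0$ for $s\ne\infty$, and
$v_\infty=\hbar u_\infty/(2\lambda)=O(1)$. So $C=0$. The top time at
infinity is fixed when $r_\infty\ge2$, and the next one is also fixed when
$r_\infty\ge3$. Hence the last two lines of \eqref{Ham} vanish, which proves
\eqref{Hamred}.

The right side of \eqref{Hamred} is $-\sum_s\Res_{X_s}u_s\cH_s$, where
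$\cH_s$ is the part of $\cH$ with coefficients $H_{s,k}$. For the direction
$X_s$ we have $u_s=-1$, and for the direction $\tau_{s,k}$ we have
$u_s=-z_s^{-k}/(k\Delta_s)$. In both cases the other $u_{s'}$ vanish. Thus
$\Ham^{(X_s)}=H_{s,1}$, and $k\,\Ham^{(\tau_{s,k})}$ is the coefficient of
$z_s^{k-1}$ in the power series $\cH_s/(\eps_s\Delta_s)$. Explicitly, this
series is
\[
\frac{H_{s,r_s}+H_{s,r_s-1}z_s+\cdots}
{\tau_{s,r_s-1}+\tau_{s,r_s-2}z_s+\cdots}\quad(s\ne\infty),\qquad
\frac{H_{\infty,r_\infty-4}+H_{\infty,r_\infty-5}z_\infty+\cdots}
{\tau_{\infty,r_\infty-1}+\tau_{\infty,r_\infty-2}z_\infty+\cdots}
\quad(s=\infty).
\]
Clearing the denominator gives \eqref{Toeplitz}.
\end{proof}

\section{Examples: two Painlev\'e equations}

We work on the slice and write $\kappa_s=t^{(1)}_{s,0}$.

\subsection{Painlev\'e 2}
Take $n=0$, $r_\infty=4$ and $t=\tau_{\infty,1}$. Then
$\Pi=-\lambda^4-t\lambda^2-(2\kappa_\infty-\hbar)\lambda$, and (F2) gives
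$H_{\infty,0}=p^2+\Pi(q)$. By \eqref{Toeplitz},
$\Ham^{(t)}=\frac12H_{\infty,0}$. Therefore
\[
\hbar^2\ddot q=2q^3+tq+\kappa_\infty-\hbar/2 .
\]

\subsection{Painlev\'e 3}
Take $n=1$, $r_1=r_\infty=2$ and $t=\tau_{1,1}$. Then
$\Pi=-1-t\kappa_1\lambda^{-3}-\frac14t^2\lambda^{-4}$. Condition (F1) at
infinity gives $H_{1,1}=\hbar p+2\kappa_\infty-\hbar$, and (F2) determines
$H_{1,2}$. We obtain
\[
t\,\Ham^{(t)}=H_{1,2}=q^2p^2+\hbar qp-q^2-(2\kappa_\infty-\hbar)q
-\frac{t\kappa_1}{q}-\frac{t^2}{4q^2}.
\]
Here $u=\frac qt+\frac{q^2}{t(\lambda-q)}$, so $\nu_{\infty,0}$ depends on
$q$. Such a dependence plays no role in the proof of Theorem \ref{main},
because $u$ is never varied. Both examples agree with
\cite[Section 8]{MOA}.

\section{Outlook}

The computation at the apparent singularities makes no reference to the
poles. The computation at a pole uses only (F1) and \eqref{jets}. It is
therefore natural to look for analogous local estimates at ramified poles,
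in order to shorten the proofs in \cite{Komyo,MA}. In higher rank one would
also need a replacement for Lemma \ref{frame}. We do not pursue these
questions here.

\appendix

\section{Proof of Proposition \ref{Lax}}\label{appA}

\emph{Existence and uniqueness.} Condition (F1) and the holomorphy of the
$K_j$ force the form \eqref{f}. It remains to impose the $g$ equations
$K_j(q_j)=0$ and, if $r_\infty\le2$, the values of $3-r_\infty$ coefficients
of $f$ at infinity. This linear system for the $H_{s,k}$ is square. A
solution of the homogeneous system is a function
$\cH=N(\lambda)/\prod_{s=1}^nz_s^{r_s}$, with $N$ a polynomial, that is
$O(\lambda^{r_\infty-4})$ at infinity and vanishes at the $q_j$. Then $N$
has degree at most $g-1$ and has $g$ zeros, so $N=0$.

\emph{The case of a connection.} By \eqref{scalar}, $L_{22}=h$, and the
poles of $L_{21}$ are among the $X_s$ and the $q_j$. By Lemma \ref{frame},
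$L_{21}$ satisfies (F2). To prove (F1), fix a pole and drop the index $s$.
The $(1,2)$ entry of $\td L=(R\Theta'+\hbar R')R^{-1}$ shows that
$R_{11}R_{12}\ne0$ and that
\[
b\det R=R_{11}R_{12}\,(Y_2-Y_1),\qquad
Y_i:=\theta_i'+\hbar R_{1i}'/R_{1i}.
\]
By \eqref{nondeg}, $Y_2-Y_1$ has exact order $\Delta$. By (iii), $b$ has
exact order $\Delta$ at a finite pole and $z\Delta$ at infinity, where
$R_{11}$ is a unit. Hence $R_{11}$ and $R_{12}$ are units, except that at
infinity $R_{12}$ has exact order $z$. This is the reason for the shift in
$\vartheta_{\infty,2}$: at every pole,
\begin{equation}\label{Y}
Y_i=\vartheta_i'+O(\eps).
\end{equation}
The formal solutions $R_{1i}e^{\theta_i/\hbar}$ of \eqref{scalar} give
$\hbar Y_i'+Y_i^2=L_{22}Y_i+L_{21}$ for $i=1,2$. Eliminating $L_{22}$, we
find
\[
L_{21}=-Y_1Y_2+\hbar\,\frac{Y_2Y_1'-Y_1Y_2'}{Y_2-Y_1}.
\]
Write $Y_i=y_i\Delta$ with $y_i=O(1)$. The numerator is
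$\Delta^2(y_2y_1'-y_1y_2')=O(\eps\Delta^2)$, so the fraction is
$O(\eps\Delta)$. With \eqref{Y}, this gives (F1). \qed

\section{Proof of Proposition \ref{aux}}\label{appB}

\emph{Existence and uniqueness.} The condition on $v$ in \eqref{jets} holds
by the definition of $C$. The condition on $u$ consists of $r_s$ linear
equations at each finite pole and $r_\infty-1$ at infinity. These are $g+2$
equations for the $g+2$ coefficients in \eqref{uv}. A solution of the
homogeneous system is $N(\lambda)/\prod_j(\lambda-q_j)$, where the
polynomial $N$ is divisible by $\prod_{s=1}^nz_s^{r_s}$ and has degree at
most $g+2-r_\infty=\sum_{s=1}^nr_s-1$. So $N=0$.

\emph{The case of an isomonodromic deformation.} Fix a pole and drop the
index $s$, except on $u_s$ and $v_s$. The matrix
$B=R^{-1}\td AR-R^{-1}\cL[R]$ has entries in $\C((z))$, and \eqref{zc}
becomes
\[
\cL[\Theta']=\hbar B'+[B,\Theta'].
\]
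An off-diagonal entry $y$ of $B$ satisfies
$\hbar y'=\pm(\theta_1'-\theta_2')y$. If $y\ne0$, then
$y'/y=m\eps/z+O(\eps)$ for some integer $m$, which contradicts
\eqref{nondeg}. So $B$ is diagonal, with
$B_{ii}=\hbar^{-1}\cL[\vartheta_i]+\text{const}$.

By \eqref{A}, the first row of $\td A$ is $A_{11}(1,0)+A_{12}(a,b)$. By
\eqref{formal}, $(\td LR)_{1i}=Y_iR_{1i}$. Dividing the $(1,i)$ entry of
$\td AR=\cL[R]+RB$ by $R_{1i}$, we get
\[
A_{11}+A_{12}Y_i=\frac{\cL[R_{1i}]}{R_{1i}}+B_{ii}
=\hbar^{-1}\cL[\vartheta_i]+O(1)=v_s+u_sY_i+O(1).
\]
The second equality uses the orders of the $R_{1i}$ found in Appendix
\ref{appA}. The third uses \eqref{local}, \eqref{Y} and $u_s\eps=O(1)$.
Subtracting the two equations gives $A_{12}=u_s+O(1/\Delta)$. Since
$Y_i=O(\Delta)$, either equation then gives $A_{11}=v_s+O(1)$.

In particular, $A_{12}$ is regular at the finite $X_s$ and is $O(\lambda)$
at infinity. By \eqref{A}, its other poles are simple and lie among the
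$q_j$. Uniqueness gives $A_{12}=u$. Finally,
$A_{11}+p_jA_{12}=\td A_{11}-(a-p_j)\td A_{12}/b$ is holomorphic at $q_j$.
So $A_{11}-v$ has no pole on the sphere and is constant. \qed

\begin{thebibliography}{99}

\bibitem{BHH} M.~Bertola, J.~Harnad and J.~Hurtubise, Hamiltonian structure
of rational isomonodromic deformation systems, \emph{J. Math. Phys.}
\textbf{64} (2023), arXiv:2212.06880.

\bibitem{Boalch} P.~Boalch, Symplectic manifolds and isomonodromic
deformations, \emph{Adv. Math.} \textbf{163} (2001), 137--205.

\bibitem{Cao} S.~Cao, Periods, isomonodromy, and modularity of
ALG/ALG$^*$ gravitational instantons, arXiv:2611.25623.

\bibitem{DL} K.~Diarra and F.~Loray, Normal forms for rank two linear
irregular differential equations and moduli spaces, \emph{Period. Math.
Hungar.} \textbf{84} (2022).

\bibitem{DM} B.~Dubrovin and M.~Mazzocco, Canonical structure and symmetries
of the Schlesinger equations, \emph{Comm. Math. Phys.} \textbf{271} (2007),
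289--373.

\bibitem{Fuchs} R.~Fuchs, \"Uber lineare homogene Differentialgleichungen
zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren
Stellen, \emph{Math. Ann.} \textbf{63} (1907), 301--321.

\bibitem{Garnier} R.~Garnier, Sur des \'equations diff\'erentielles du
troisi\`eme ordre dont l'int\'egrale g\'en\'erale est uniforme et sur une
classe d'\'equations nouvelles d'ordre sup\'erieur dont l'int\'egrale
g\'en\'erale a ses points critiques fixes, \emph{Ann. Sci. \'Ecole Norm.
Sup.} \textbf{29} (1912), 1--126.

\bibitem{Iwasaki} K.~Iwasaki, Fuchsian moduli on a Riemann surface---its
Poisson structure and Poincar\'e--Lefschetz duality, \emph{Pacific J. Math.}
\textbf{155} (1992), 319--340.

\bibitem{JMU} M.~Jimbo, T.~Miwa and K.~Ueno, Monodromy preserving
deformation of linear ordinary differential equations with rational
coefficients.~I, \emph{Physica D} \textbf{2} (1981), 306--352.

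\bibitem{Kimura} H.~Kimura, The degeneration of the two dimensional Garnier
system and the polynomial Hamiltonian structure, \emph{Ann. Mat. Pura Appl.}
\textbf{155} (1989), 25--74.

\bibitem{Komyo} A.~Komyo, Description of generalized isomonodromic
deformations of rank-two linear differential equations using apparent
singularities, \emph{Publ. Res. Inst. Math. Sci.} \textbf{60} (2024),
185--269.

\bibitem{Krichever} I.~Krichever, Isomonodromy equations on algebraic
curves, canonical transformations and Whitham equations, \emph{Mosc.
Math.~J.} \textbf{2} (2002), 717--752.

\bibitem{MA} O.~Marchal and M.~Alameddine, Hamiltonian representation of
isomonodromic deformations of twisted rational connections: the Painlev\'e~1
hierarchy, arXiv:2302.13905.

\bibitem{MOA} O.~Marchal, N.~Orantin and M.~Alameddine, Hamiltonian
representation of isomonodromic deformations of general rational connections
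on $\mathfrak{gl}_2(\mathbb C)$, arXiv:2212.04833.

\bibitem{Moy} T.~Moy, Joyce structures from quadratic differentials on the
sphere, arXiv:2509.05275.

\bibitem{Okamoto} K.~Okamoto, Isomonodromic deformation and Painlev\'e
equations, and the Garnier system, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA
Math.} \textbf{33} (1986), 575--618.

\bibitem{Wasow} W.~Wasow, \emph{Asymptotic Expansions for Ordinary
Differential Equations}, Interscience, New York, 1965.

\end{thebibliography}

\end{document}
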